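\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\gcan{{g_{\mathrm{can}}}}
\newcommand\RR{\mathbb{R}}
\renewcommand\SS{\mathbb{S}}
\newcommand\la{\lambda}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Div{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Local optimality of the round metric for curl]{A short proof of the local optimality of the round metric for the first curl eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Enciso, Gerner and Peralta-Salas: among conformal metrics of the same volume, the round metrics of $\SS^3$ and $\RR P^3$ locally minimize the first curl eigenvalue, and hence the first eigenvalue of the Hodge Laplacian on coexact $1$-forms. The proof works directly with the linear eigenvalue equation and uses little beyond the Cauchy--Schwarz inequality and a M\"obius normalization. It yields an explicit $C^0$-neighborhood in place of an unspecified $C^1$-neighborhood. The minimum is strict on $\RR P^3$, and strict modulo M\"obius transformations on $\SS^3$.
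\end{abstract}

\maketitle

\section{Introduction}

A basic question in spectral geometry asks which metrics extremize an eigenvalue of the Hodge Laplacian $\Delta_g=d\delta_g+\delta_gd$ when the conformal class and the volume are prescribed. We are concerned with its first eigenvalue on coexact $1$-forms, $\la_1^{1,\delta}(M,g)$, where $M$ is a closed oriented $3$-manifold. All metrics are smooth.

\subsection{Optimal metrics in a conformal class}

For the Laplacian on functions, the round sphere maximizes the first nonzero eigenvalue among conformal metrics of the same volume \cite{Hersch,EI}. For $\la_1^{1,\delta}$ the natural problem is to minimize, since Jammes~\cite{Jammes} showed that its infimum over such a class is positive. Following~\cite{EGP}, a metric is called \emph{locally optimal} if it minimizes $\la_1^{1,\delta}$ among the $C^1$-close conformal metrics of the same volume, and \emph{strictly} so if no other such metric attains the same value.

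On coexact $1$-forms, $\Delta_g$ is the square of the self-adjoint operator $\curl_g:=\star_gd$. Thus
\[
\la_1^{1,\delta}=\min\{\mu_1^2,\mu_{-1}^2\}\,,
\]
where $\mu_{-1}<0<\mu_1$ are the nonzero eigenvalues of $\curl_g$ closest to the origin. For the canonical metrics of $\SS^3$ and $\RR P^3$ one has $\mu_{\pm1}=\pm2$.

Enciso, Gerner and Peralta-Salas~\cite[Theorem 1.4]{EGP} proved that these two metrics are locally optimal. Our purpose is to give a short proof of their theorem, in the following more precise form.

\begin{theorem}\label{T.main}
Let $M$ be $\SS^3$ or $\RR P^3$, and let $g=\rho^2\gcan$ have the same volume as~$\gcan$. Assume that the positive function $\rho$ satisfies
\[
\frac{\max\rho}{\min\rho}\leq
\begin{cases}
1.2 & \text{if } M=\RR P^3\,,\\
1.005 & \text{if } M=\SS^3\,.
\end{cases}
\]
Then
\[
\mu_1(M,g)\geq2\,,\qquad |\mu_{-1}(M,g)|\geq2\,,\qquad \la_1^{1,\delta}(M,g)\geq4\,.
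\]
On $\RR P^3$, equality holds in any one of these if and only if $g=\gcan$. On $\SS^3$, it holds if and only if $g=\Phi^*\gcan$ for a M\"obius transformation~$\Phi$.
\end{theorem}

The hypothesis holds in a $C^0$-neighborhood of $\gcan$, and therefore in a $C^1$-neighborhood.

\begin{remark}
The May 2023 version of~\cite{EGP} asserts strict local optimality on $\SS^3$ as well. This has to be read modulo M\"obius transformations. Indeed, the metrics $\Phi^*\gcan$ are conformal and isometric to $\gcan$, and they include metrics different from $\gcan$ that are arbitrarily $C^\infty$-close to it. Theorem~\ref{T.main} shows that these are the only exceptions.
\end{remark}

\subsection{Earlier proofs and the idea of the argument}

The earlier proofs pass through the nonlinear problem of minimizing the $L^{3/2}$-norm of a divergence-free field with prescribed helicity. In~\cite{EGP}, the Hopf fields are shown to be local minimizers, and this is transferred to metrics by compactness and elliptic estimates. On $\SS^3$ the second variation is degenerate, and the functional is expanded to sixth order in explicit bases of several eigenspaces. The local minimality of the Hopf fields was already considered by Rivi\`ere~\cite{Riviere}, and their stability has been studied by Wang and Zhang~\cite{WZ1}.

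Wang and Zhang~\cite{WZ2} have since proved that the Hopf fields are global minimizers, so that the round metric is globally optimal. Their argument requires the existence of a minimizer and a regularity theorem for its nonlinear Euler--Lagrange equation. It then combines a Kato-type inequality and the Bochner formula with a sharp Gagliardo--Nirenberg inequality on the sphere, deduced from that of Del Pino and Dolbeault~\cite{DD}. We do not recover this global result, but we show that the local theorem needs none of these tools.

Our proof stays with the linear equation $\curl u=\mu\rho u$ on the round sphere. One integration removes the part of $u$ on which curl is nonpositive. What remains is a Hopf field plus higher modes, and their coupling lowers $\mu$ by less than the volume grows, provided that $\rho$ has no spherical harmonics of degree one. This condition is automatic on $\RR P^3$, and on $\SS^3$ it can be arranged by a M\"obius transformation. The normalization also removes the degeneracy met in~\cite{EGP}, which comes from the M\"obius group.

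The individual devices have precedents. Balancing by M\"obius transformations is due to Hersch~\cite{Hersch}, and factoring out the symmetry group before a second order estimate is familiar from Bianchi and Egnell~\cite{BE}. Splitting a field into its positive and nonpositive spectral parts is standard for Dirac-type operators; see e.g.~\cite{DES}. We claim no novelty for Lemma~\ref{L.Hopf}: the eigenfunction property is known~\cite{PS,EGP}, low-degree bounds of the same kind are computed in~\cite{EGP}, and sharp estimates for curl eigenforms also underlie~\cite{WZ1}. We include its short proof.

\subsection{Organization of the paper}

Section~\ref{S.bound} contains the eigenvalue estimate for balanced conformal factors. Theorem~\ref{T.main} is deduced from it in Section~\ref{S.RP3} for $\RR P^3$ and in Section~\ref{S.S3} for~$\SS^3$.

\section{Balanced metrics and the first curl eigenvalue}\label{S.bound}

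In this section we prove the estimate on which both cases of Theorem~\ref{T.main} rest. From now on, operators and pointwise norms refer to the unit sphere $\SS^3\subset\RR^4$, whose metric we use to identify $1$-forms with vector fields. Integrals and $L^p$-norms are taken with respect to the round measure normalized to have total mass~$1$, and $\|\cdot\|$ is the $L^2$-norm.

If $g=\rho^2\gcan$, then $\star_g=\rho^{-1}\star_{\gcan}$ on $2$-forms. Hence $\mu\neq0$ is an eigenvalue of $\curl_g$ exactly when
\begin{equation}\label{E.eig}
\curl u=\mu\rho u
\end{equation}
has a smooth solution $u\not\equiv0$. The metric $g$ has the volume of $\gcan$ exactly when $\|\rho\|_{L^3}=1$.

A \emph{Hopf field} is a linear combination, with constant coefficients, of
\[
B_1=(-x_2,x_1,-x_4,x_3)\,,\quad B_2=(-x_3,x_4,x_1,-x_2)\,,\quad B_3=(-x_4,-x_3,x_2,x_1)\,.
\]
These three Killing fields form an orthonormal frame and satisfy $\curl B_i=2B_i$. In particular, Hopf fields have constant length.

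\subsection{The main estimate}

We say that $\rho$ is \emph{balanced} if $\int\rho\,x_i=0$ for $1\leq i\leq4$, and we write $\bar\rho:=\int\rho$.

\begin{theorem}\label{T.bound}
Let $\rho$ be a smooth, positive, balanced function on $\SS^3$ such that $f:=\rho/\bar\rho-1$ satisfies $|f|\leq\frac15$. Then every nonzero curl eigenvalue $\mu$ of $\rho^2\gcan$ satisfies
\[
|\mu|\,\|\rho\|_{L^3}\geq 2+\tfrac18\|f\|^2\,.
\]
\end{theorem}

\begin{proof}
Rescaling $\rho$ does not change $|\mu|\,\|\rho\|_{L^3}$, and composing $\rho$ with a reflection changes the sign of~$\mu$ while preserving the hypotheses. So we can assume that $\rho=1+f$ and $\mu>0$. Set $s:=\|f\|^2\leq\frac1{25}$.

Let $u\not\equiv0$ solve~\eqref{E.eig}. By the Hodge decomposition and the spectral theorem (see e.g.~\cite{Bar}), there is an $L^2$-orthogonal expansion $u=\sum_\la u_\la$ with $\curl u_\la=\la u_\la$, where $u_0$ is the curl-free part. Put $v:=\sum_{\la>0}u_\la$ and $w:=u-v$. Integrating~\eqref{E.eig} against $v-w$ gives
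\[
\sum_\la|\la|\,\|u_\la\|^2=\mu\int\rho\,\big(|v|^2-|w|^2\big)\,.
\]
Therefore $v\not\equiv0$, and
\begin{equation}\label{E.pos}
\sum_{\la>0}\la\|u_\la\|^2\leq\mu\int\rho|v|^2\,.
\end{equation}

By Lemma~\ref{L.Hopf} below, the positive eigenvalues of curl are integers $\la\geq2$, and $u_2=aB$ with $a\geq0$ a constant and $B$ a Hopf field of unit length. Thus
\[
v=aB+u_3+z\,,\qquad z:=\sum_{\la\geq4}u_\la\,.
\]
The same lemma shows that $B\cdot u_\la$ is a spherical harmonic of degree $\la-2$, and that $\|B\cdot u_\la\|^2\leq\frac23\|u_\la\|^2$ for $\la\geq4$. Since $\rho$ is balanced and harmonics of different degrees are orthogonal, it follows that
\[
\int\rho\,B\cdot u_3=0\,,\qquad \int\rho\,B\cdot z=\int f\,B\cdot z\leq\sqrt{\tfrac23 s}\;\|z\|\,.
\]
We now expand $|v|^2$ and use that $\int\rho=1$, $\rho\leq\frac65$ and $\frac23=\frac56\cdot\frac45$:
\begin{align*}
\int\rho|v|^2&\leq a^2+2a\sqrt{\tfrac23 s}\;\|z\|+\tfrac65\big(\|u_3\|^2+\|z\|^2\big)\\
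&\leq\big(1+\tfrac56s\big)a^2+\tfrac65\|u_3\|^2+2\|z\|^2\\
&\leq\tfrac12\big(1+\tfrac56s\big)\big(2a^2+3\|u_3\|^2+4\|z\|^2\big)\,.
\end{align*}
The last factor is positive and is at most the left hand side of~\eqref{E.pos}. Hence
\[
\mu\geq\frac{2}{1+\frac56s}\,.
\]

On the other hand, since $\int f=0$ and $f\geq-\frac15$,
\[
\int\rho^3=1+\int(3+f)f^2\geq1+\tfrac{14}5s\geq\big(1+\tfrac9{10}s\big)^3\,.
\]
The last step amounts to $2.7+2.43s+0.729s^2\leq2.8$, which holds for $s\leq\frac1{25}$. Combining the two bounds,
\[
\mu\,\|\rho\|_{L^3}\geq2\,\frac{1+\frac9{10}s}{1+\frac56s}=2+\frac{2s}{15\,(1+\frac56s)}\geq2+\frac{4s}{31}\geq2+\frac s8\,.\qedhere
\]
\end{proof}

\subsection{The Hopf components of an eigenfield}

It remains to prove the facts about the round sphere that were used above. Recall that the spherical harmonics of degree $k$ are the eigenfunctions of $-\Div\nabla$ with eigenvalue $k(k+2)$, and that those of degree one are the linear functions.

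\begin{lemma}\label{L.Hopf}
Let $v\not\equiv0$ satisfy $\curl v=\la v$ with $\la>0$. Then $\la=k+2$ for an integer $k\geq0$, and $v$ is a Hopf field if $k=0$. For any Hopf field $B$ of unit length, $B\cdot v$ is a spherical harmonic of degree~$k$, and if $k\geq1$,
\[
\|B\cdot v\|^2\leq\frac{k+2}{2k+2}\,\|v\|^2\,.
\]
\end{lemma}

\begin{proof}
Set $\phi:=B\cdot v$. As $B$ is a Killing field, Cartan's formula $di_B=\mathcal L_B-i_Bd$, applied to the $1$-form dual to $v$, reads
\[
\nabla\phi=[B,v]+\la\,B\times v\,.
\]
The commutator of the divergence-free fields $B$ and $v$ is divergence-free, while
\begin{equation}\label{E.div}
\Div(B\times v)=v\cdot\curl B-B\cdot\curl v=(2-\la)\phi\,.
\end{equation}
Hence $-\Div\nabla\phi=\la(\la-2)\phi$. At least one of the functions $B_i\cdot v$ is not identically zero, so $\la(\la-2)=k(k+2)$ for an integer $k\geq0$. Since $\la>0$, this means that $\la=k+2$. If $k=0$, the functions $B_i\cdot v$ are constant, so $v$ is a Hopf field.

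Finally, multiply~\eqref{E.div} by $\phi$ and integrate by parts. As $|B\times v|^2=|v|^2-\phi^2$,
\[
k\|\phi\|^2=\int\nabla\phi\cdot(B\times v)\leq\sqrt{k(k+2)}\;\|\phi\|\,\big(\|v\|^2-\|\phi\|^2\big)^{1/2}\,.
\]
For $k\geq1$ this gives $k\|\phi\|^2\leq(k+2)(\|v\|^2-\|\phi\|^2)$, which is the stated bound.
\end{proof}

\section{Local optimality of $(\RR P^3,\gcan)$}\label{S.RP3}

On the projective space, the balancing condition follows from the antipodal symmetry.

\begin{proof}[Proof of Theorem~\ref{T.main} for $\RR P^3$]
Lift $\rho$ to an even function on $\SS^3$. The lift is balanced, and it satisfies $\|\rho\|_{L^3}=1$ and $\frac56\leq\rho/\bar\rho\leq\frac65$. Eigenforms lift as well, so Theorem~\ref{T.bound} gives
\[
|\mu_{\pm1}(\RR P^3,g)|\geq2+\tfrac18\|\rho/\bar\rho-1\|^2\,.
\]
This proves the three inequalities. Equality in any of them forces $\rho$ to be constant, and then $\rho=1$ by the volume constraint. Conversely, the Hopf fields and their mirror images are invariant under the antipodal map, so $\pm2$ are curl eigenvalues of $(\RR P^3,\gcan)$.
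\end{proof}

\section{Local optimality of $(\SS^3,\gcan)$}\label{S.S3}

On the sphere, we balance the metric by a change of variables. Recall (see e.g.~\cite[Chapter~3]{Beardon}) that the orientation-preserving M\"obius transformations of $\SS^3$ are the maps
\begin{equation}\label{E.Mob}
\Phi(x)=R\big(J_b(x)(x-b)-b\big)\,,\qquad J_b(x):=\frac{1-|b|^2}{|x-b|^2}\,,
\end{equation}
with $R\in SO(4)$, $b\in\RR^4$ and $|b|<1$, and that $\Phi^*\gcan=J_b^2\,\gcan$. Therefore
\[
\Phi^*(\rho^2\gcan)=\rho_\Phi^2\,\gcan\,,\qquad\text{where }\rho_\Phi:=J_b\cdot(\rho\circ\Phi)\,.
\]

\subsection{The main argument}

\begin{proof}[Proof of Theorem~\ref{T.main} for $\SS^3$]
By Lemma~\ref{L.Mob} below, there is a map $\Phi$ as in~\eqref{E.Mob} such that $\rho_\Phi$ satisfies the hypotheses of Theorem~\ref{T.bound}. The metrics $g$ and $\Phi^*g$ have the same volume and the same curl eigenvalues, so
\[
|\mu_{\pm1}(\SS^3,g)|\geq2+\tfrac18\|\rho_\Phi/\overline{\rho_\Phi}-1\|^2\,.
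\]
This proves the three inequalities. Equality in any of them forces $\rho_\Phi$ to be constant, hence equal to~$1$, so that $g=(\Phi^{-1})^*\gcan$. Conversely, a metric isometric to $\gcan$ has $\mu_{\pm1}=\pm2$, by Lemma~\ref{L.Hopf} and a reflection.
\end{proof}

\subsection{The M\"obius normalization}

The transformation is found by maximizing the mean of the conformal factor.

\begin{lemma}\label{L.Mob}
Let $\rho$ be smooth and positive, with $\max\rho\leq1.005\min\rho$. Then there is a map $\Phi$ as in~\eqref{E.Mob} such that $\rho_\Phi$ is balanced and $\frac45\leq\rho_\Phi/\overline{\rho_\Phi}\leq\frac65$.
\end{lemma}

\begin{proof}
After rescaling, we can assume that $1\leq\rho\leq1.005$. Set $m(\Phi):=\int\rho_\Phi$. The mean of $|x-b|^{-2}$ over $x\in\SS^3$ is a radial harmonic function of $b$ in the unit ball of $\RR^4$, so it is identically~$1$. Thus $\int J_b=1-|b|^2$, and
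\[
m(\Phi)\leq1.005\,(1-|b|^2)\,,\qquad m(\mathrm{id})\geq1\,.
\]
It follows that $m$, which is continuous in $(R,b)$, attains its maximum at some $\Phi$ with $|b|^2\leq\frac1{201}$. For this map we have $1\leq m(\Phi)\leq1.005$ and $|b|<\frac1{14}$, so $\frac{13}{15}\leq J_b\leq\frac{15}{13}$. Hence
\[
\frac45<\frac{13}{15\cdot1.005}\leq\frac{\rho_\Phi}{m(\Phi)}\leq\frac{15\cdot1.005}{13}<\frac65\,.
\]

To see that $\rho_\Phi$ is balanced, let $\Psi_t$ be the flow of $\nabla x_i$. Since $\nabla^2x_i=-x_i\,\gcan$, this flow consists of M\"obius transformations, with conformal factors $1-tx_i+O(t^2)$. Using that $\rho_{\Phi\circ\Psi_t}=(\rho_\Phi)_{\Psi_t}$ and $-\Div\nabla x_i=3x_i$, the maximality of $\Phi$ yields
\[
0=\frac d{dt}\Big|_{t=0}m(\Phi\circ\Psi_t)=\int\big(\nabla x_i\cdot\nabla\rho_\Phi-x_i\rho_\Phi\big)=2\int x_i\rho_\Phi\,.\qedhere
\]
\end{proof}

\end{document}
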